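\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,mathrsfs,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\dimh}{\dim_{\mathrm H}}
\newcommand{\diml}{\dim_{\mathrm L}}
\newcommand{\dima}{\dim_{\mathrm A}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmin}{r_{\min}}
\newcommand{\hK}{\widehat K}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Microsets of random fractals with overlaps]{On microsets, Assouad dimension and lower dimension of Galton--Watson fractals with arbitrary overlaps}
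\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a Galton--Watson fractal inside a self-similar set $K$. Under the open set condition, Dayan proved that the Hausdorff dimensions of the microsets of $E$ almost surely fill the interval $[m,M]$ formed by the dimensions of the sets in $\supp(E)$. We treat arbitrary overlaps. The dimensions of the sets in $\supp(E)$ still form a closed interval $[m,M]$. Almost surely, the lower dimension of $E$ is $m$ or $\dimh K$, and its Assouad dimension is $M$ or $\dima K$. Every value between these two dimensions of $E$ is attained by a microset, except possibly those strictly between $\dimh K$ and $\dima K$. In particular, no value is missed under the weak separation condition. The exception is necessary: we construct an example in which exactly these values are missed, and a planar self-similar set whose microsets have exactly two dimensions.
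\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Put $Q=[0,1]^d$. A \emph{miniset} of a compact set $F\subseteq\R^d$ is a non-empty set $Q\cap f(F)$, where $f$ is a similarity of ratio at least $1$. Limits of minisets in the Hausdorff metric are called \emph{microsets}. This is the variant of Furstenberg's notion \cite{Fu} used in \cite{Da}. We write
\[
\Delta(F)=\{\dimh A:\ A\text{ is a microset of }F,\ A\cap Q^\circ\ne\emptyset\}.
\]
The extreme values of this set are the lower and Assouad dimensions:
\begin{equation}\label{eq:ends}
\min\Delta(F)=\diml F,\qquad \max\Delta(F)=\dima F.
\end{equation}
See \cite{FHKY} for the first equality, \cite{Fu,KOR} for the second, and \cite{Fr} for general background. Between its extremes $\Delta(F)$ can be very irregular: in the setting of homothetic magnifications, every analytic subset of $[0,d]$ with a minimum and a maximum occurs \cite{BEK}.

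More regularity is expected of statistically self-similar sets. Their Assouad dimension was computed in several models, under separation assumptions, by Fraser, Miao and Troscheit \cite{FMT} and by Troscheit \cite{Tr}. Dayan \cite{Da} determined the whole set $\Delta(E)$ for Galton--Watson fractals under the open set condition (OSC). For deterministic self-similar sets with overlaps, the Assouad dimension was studied by Fraser, Henderson, Olson and Robinson \cite{FHOR} and by Garc\'ia \cite{Ga}. Our aim is to find what Dayan's theorem becomes when no separation is assumed.

\subsection{Some preparations}
Let $\Phi=\{\varphi_i\}_{i\in\Lambda}$ be a finite family of contracting similarities of $\R^d$ (an IFS), with attractor $K$ and coding map $\gamma:\Lambda^\N\to K$. For a word $v\in\Lambda^*$ put $\varphi_v=\varphi_{v_1}\circ\dots\circ\varphi_{v_{|v|}}$. A \emph{tree} is a non-empty set $S\subseteq\Lambda^*$ closed under taking prefixes. Its set of infinite rays is $\partial S$, and it \emph{codes} the set $\Gamma(S)=\gamma(\partial S)$.

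Let $W$ be a random subset of $\Lambda$ with $\mathbb E|W|>1$. We discard unused letters, so that $\Prob[i\in W]>0$ for every $i$. Take independent copies $(W_v)_{v\in\Lambda^*}$ of $W$, and let $T$ be the tree in which the children of a vertex $v$ are the words $vi$, $i\in W_v$. The \emph{Galton--Watson fractal} is $E=\Gamma(T)$, conditioned on $T$ being infinite. Let $\supp(E)$ be the support of its law with respect to the Hausdorff metric, and set
\[
m=\inf_{F\in\supp(E)}\dimh F,\qquad M=\sup_{F\in\supp(E)}\dimh F.
\]
Let $K_A$ be the attractor of $\{\varphi_i\}_{i\in A}$. Let $m_W$ and $M_W$ be the least and the greatest value of $\dimh K_A$ for $A\in\supp(W)$, where $A=\emptyset$ contributes $0$.

\begin{thm}[{\cite[Theorem 1.8]{Da}}]\label{thm:Dayan}
If $\Phi$ satisfies the OSC, then the Hausdorff dimensions of the sets in $\supp(E)$ form the interval $[m_W,M_W]$, and almost surely $\Delta(E)=[m_W,M_W]$.
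\end{thm}

\subsection{Main results}
From now on $\Phi$ and $W$ are arbitrary.

\begin{thm}\label{thm:supp}
We have $\{\dimh F:F\in\supp(E)\}=[m,M]$.
\end{thm}

In \cite[Remark 4.16]{Da} it is suggested that this might hold with the endpoints $m_W$ and $M_W$. Example \ref{ex:first} shows that it does not.

The microsets depend on whether nearly equal maps can occur in the same realization.

\begin{defn}
A finite set of words is \emph{compatible} if none of them is a prefix of another and, with positive probability, all of them belong to $T$. The pair $(\Phi,W)$ is \emph{separated} if the identity is not in the closure of
\[
\{\varphi_u^{-1}\varphi_v:\ u\ne v,\ \{u,v\}\text{ is compatible}\}.
\]
A point $x$ is \emph{sure} if $\Prob[x\in E]=1$.
\end{defn}

Separation is the condition of Bandt and Graf \cite{BG} restricted to compatible pairs, so it follows from the OSC (see also \cite{Sc}). There are no sure points if $\Prob[W=\emptyset]>0$ and $K$ is not a singleton.

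\begin{thm}\label{thm:main}
Let $E$ be any Galton--Watson fractal.
\begin{enumerate}
\item If $(\Phi,W)$ is separated, then $m=m_W$, $M=M_W$, and almost surely $\Delta(E)=[m,M]$.
\item If $(\Phi,W)$ is not separated, then almost surely
\[
\diml E\in\{m,\dimh K\},\qquad \dima E=\dima K,
\]
and
\begin{equation}\label{eq:main}
[\diml E,\dimh K]\cup\{\dima K\}\subseteq\Delta(E)\subseteq[\diml E,\dima K].
\end{equation}
\item If $(\Phi,W)$ is not separated and there are no sure points, then $\Delta(E)=[m,\dima K]$ almost surely on the event $\{\diml E<\dimh K\}$.
\end{enumerate}
\end{thm}

The event in (3) has full probability whenever $\dimh E<\dimh K$ almost surely. In general, both values of $\diml E$ in (2) can occur with positive probability in the same model (Example \ref{ex:second}).

\begin{cor}\label{cor:interval}
Almost surely $\Delta(E)=[\diml E,\dima E]$ in each of the following cases.
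\begin{enumerate}
\item $\dimh K=\dima K$. This holds if $\Phi$ satisfies the weak separation condition \cite{FHOR,KR}.
\item The maps of $\Phi$ are homotheties with positive ratios and distinct fixed points, and there are no sure points. In this case $\diml E=m$ almost surely.
\end{enumerate}
\end{cor}

It is natural to expect that $\Delta(E)$ is always an interval. This is false, and the first inclusion in \eqref{eq:main} cannot be improved.

\begin{thm}\label{thm:gap}
For every $d\ge2$ there are an IFS of homotheties of $\R^d$ and an offspring distribution such that $m<\dimh K<\dima K$ and, almost surely,
\[
\Delta(E)=[m,\dimh K]\cup\{\dima K\}.
\]
Moreover, the self-similar set $K$ satisfies $\Delta(K)=\{\dimh K,\dima K\}$.
\end{thm}

We do not know whether such a gap can occur when $d=1$.

\subsection{Structure of the paper}
Section \ref{sec:prelim} fixes notation and recalls standard facts. Section \ref{sec:det} is deterministic. It proves Theorem \ref{thm:supp} and constructs magnifications of sets in $\supp(E)$ with prescribed dimension. Section \ref{sec:GW} transfers these constructions to a typical realization and proves Theorem \ref{thm:main} and Corollary \ref{cor:interval}. Section \ref{sec:ex} contains the proof of Theorem \ref{thm:gap} and further examples.

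\section{Preliminaries}\label{sec:prelim}

\subsection{Tangents}
For non-empty closed subsets of $\R^d$, we write $X_n\to X$ if $\dist(\cdot,X_n)\to\dist(\cdot,X)$ pointwise. This convergence is metrizable, and any sequence of sets meeting a fixed bounded set has a convergent subsequence. If two convergent sequences agree on an open set, so do their limits. If $X_n\to X$ and $Q\cap X_n\to A$, then $Q^\circ\cap X\subseteq A\subseteq Q\cap X$.

A \emph{tangent} of a compact set $F$ is a limit of sets $f_n(F)$, where the $f_n$ are similarities whose ratios tend to infinity. Similar copies of tangents, and limits of tangents, are again tangents.

\begin{lem}\label{lem:window}
Let $X$ be a tangent of $F$ and let $Z\subseteq X$ be non-empty and compact. Then $\dima Z\le\dima F$. If moreover $\dimh(X\cap\Omega)=\dimh Z$ for some open set $\Omega\supseteq Z$, then $\dimh Z\in\Delta(F)$.
\end{lem}

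\begin{proof}
After applying a similarity, $Z\subseteq Q^\circ$, so $Z$ lies in a microset of $F$. Passing to a microset does not increase the Assouad dimension \cite[Proposition 6.1.5]{MT}. For the second claim, compactness gives $z\in Z$ all of whose neighborhoods in $Z$ have dimension $\dimh Z$. After applying a similarity, $z\in Q^\circ$ and $Q\subseteq\Omega$. Some microset lies between $Q^\circ\cap X$ and $Q\cap X$, and it has the required dimension.
\end{proof}

\subsection{Iterated function systems}
Write $r_v$ for the ratio of $\varphi_v$ and $L_v=r_vO_v$ for its linear part, and put $\rmin=\min_i r_i$. For $0<\rho\le1$ let $\Pi_\rho$ be the set of words with $r_v\le\rho$ which have no proper prefix with this property. Thus $\rmin\rho<r_v\le\rho$ on $\Pi_\rho$. We write $u\ge v$ if $v$ is a prefix of $u$, and $[v]$ for the set of rays through $v$.

The first two theorems are trivial if $K$ is a singleton. We produce elements of $\Delta(E)$ only through \eqref{eq:ends} and Lemma \ref{lem:window}, which are insensitive to scaling. Hence in Sections \ref{sec:det} and \ref{sec:GW} we assume $0<\operatorname{diam}K\le1$. Let $\hK$ be the closed $1$-neighborhood of $K$. It contains a unit ball, has diameter at most $3$, and satisfies $\varphi_i\hK\subseteq\hK$. Two similarities are \emph{$\eps$-close} if they differ by at most $\eps$ on $\hK$. We often use the following form of the pigeonhole principle.
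\begin{itemize}
\item[(P)] Given $\eps>0$, a compact set of similarities splits into finitely many parts such that $g^{-1}h$ is $\eps$-close to the identity whenever $g,h$ are in the same part.
\end{itemize}

Let $N_\rho(F)$ be the largest number of points of $F$ at mutual distances greater than $\rho$. Changing $\rho$ by a bounded factor changes $N_\rho$ by a bounded factor. Balls $B_\rho(x)$ are open, and $c,C$ denote positive constants which may change from line to line.

\subsection{Trees}
Put $S^v=\{w:vw\in S\}$. Let $\mathscr A=\supp(W)$ if $\emptyset\notin\supp(W)$. Otherwise let $\mathscr A$ consist of all non-empty subsets of members of $\supp(W)$. A tree $S$ is \emph{admissible} if $\{i:vi\in S\}\in\mathscr A$ for all $v\in S$. We use three facts from \cite[Sections 2.3 and 4.1--4.3]{Da}, none of which involves separation.
\begin{itemize}
\item Conditioned on survival, the vertices of $T$ that lie on infinite rays form a Galton--Watson tree whose offspring distribution has support $\mathscr A$. In the proofs, $T$ and $W$ denote this tree and this distribution.
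\item $\Gamma$ is continuous on the compact space of admissible trees, and maps it onto $\supp(E)$.
\item Almost surely, every admissible tree is a limit of trees $T^{v_n}$ with $|v_n|\to\infty$.
\end{itemize}
The compatible sets are precisely the finite antichains contained in admissible trees. To \emph{graft} $F\in\supp(E)$ at a vertex $v$ of an admissible tree $S$ means to replace $S^v$ by an admissible tree coding $F$. Grafting at the vertices of any antichain preserves admissibility.

\section{Sets in the support and their magnifications}\label{sec:det}

\subsection{Hausdorff dimensions of sets in the support}
The selection of scales in the next proof is in the spirit of \cite{FHKY}.

\begin{prop}\label{prop:min}
Every $F\in\supp(E)$ satisfies $\diml F\ge m$. There is $F_0\in\supp(E)$ with $N_\rho(F_0)\le C\rho^{-m}$ for all $0<\rho\le1$.
\end{prop}

\begin{proof}
Put $n(\sigma)=\min_{F\in\supp(E)}N_\sigma(F)$ and $\mu=\liminf_k k^{-1}\log_2n(2^{-k})$. Let $F=\Gamma(S)$ with $S$ admissible, and let $0<\rho,\sigma\le1$. Each $x\in F$ belongs to a set $\varphi_v\Gamma(S^v)$ with $v\in S\cap\Pi_\rho$. Therefore $N_{\rho\sigma}(F\cap\overline{B_\rho(x)})\ge c\,n(\sigma)$, which gives $\dimh F\ge\diml F\ge\mu$. Summing over centers at mutual distances greater than $3\rho$ gives
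\begin{equation}\label{eq:super}
N_{\rho\sigma}(F)\ge c\,N_\rho(F)\,n(\sigma).
\end{equation}

Let $s>\mu$. The positive sequence $2^{-ks}n(2^{-k})$ has lower limit $0$, so for infinitely many $k$ its $k$th term is smaller than all earlier terms. For such $k$ choose $F$ with $N_{2^{-k}}(F)=n(2^{-k})$. By \eqref{eq:super},
\[
c\,N_{2^{-j}}(F)\le n(2^{-k})/n(2^{-(k-j)})\le2^{js}\qquad(0\le j\le k).
\]
Let $s\downarrow\mu$ and $k\to\infty$, and let $F_0$ be an accumulation point of these sets. Since $N_\rho$ is lower semicontinuous, $c\,N_{2^{-j}}(F_0)\le2^{j\mu}$ for all $j$. Hence $\mu=m$, and both claims follow.
\end{proof}

Fix $F_0$ and put $H=\bigcup_{v\in\Lambda^*}\varphi_vF_0$, so that $\dimh H=m$. Recall that a compact set $F$ has non-empty compact subsets of every Hausdorff dimension in $[0,\dimh F]$; see \cite{Be}.

\begin{proof}[Proof of Theorem \ref{thm:supp}]
Some $A\in\mathscr A$ contains two letters $a\ne b$. In the tree $A^*$, graft at the vertices $a^nb$ sets whose dimensions tend to $M$. The resulting tree $S$ codes a set of dimension $M$.

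Given $\alpha\in[m,M]$, take a non-empty compact $Z\subseteq\Gamma(S)$ of dimension $\alpha$. Graft $F_0$ at every minimal vertex of $S$ that lies on no ray of the closed set $\partial S\cap\gamma^{-1}(Z)$. The new tree codes a set between $Z$ and $Z\cup H$, and this set has dimension $\alpha$.
\end{proof}

\subsection{Dimensions realized in a ball}
\begin{defn}\label{def:real}
Let $B$ be a ball meeting $K$. A number $\alpha$ is \emph{realized in $B$} if there are sets $F_n\in\supp(E)$, similarities $f_n$ and an open set $\Omega$ with the following properties: $f_n^{-1}\Omega\subseteq B$; the sets $f_nF_n$ converge to a set $X$; and $X\cap\Omega$ has Hausdorff dimension $\alpha$ and contains a non-empty compact set of dimension $\alpha$.
\end{defn}

The rest of this section proves the following.

\begin{prop}\label{prop:real}
The following numbers are realized in every ball $B$ meeting $K$:
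\begin{enumerate}
\item[(a)] all $\alpha\in[m,M]$;
\item[(b)] all $\alpha\in[m,\dimh K]$, if $(\Phi,W)$ is not separated;
\item[(c)] all $\alpha\in[\dimh K,\dima K]$, if $(\Phi,W)$ is not separated and there are no sure points.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:real}(a)]
Take $F\in\supp(E)$ of dimension $\alpha$, a word $v$ with $\varphi_vK\subseteq B$, and an admissible tree containing $v$. Graft $F$ at all vertices of length $|v|$. The result is a finite union of copies of $F$, one of which lies in $B$. Take $\Omega=B$ and $f_n=\mathrm{Id}$.
\end{proof}

Without separation, any finite configuration of cylinders can be imitated by a compatible one.

\begin{lem}\label{lem:copies}
Suppose that $(\Phi,W)$ is not separated. Let $w_1,\dots,w_k$ be words, not necessarily distinct, let $g$ be a similarity and let $\eps>0$. There are $k$ distinct words $u_i$ forming a compatible set, and a similarity $f$, such that $f\varphi_{u_i}$ is $\eps$-close to $g\varphi_{w_i}$ for all $i$. For every word $v$, the same holds with $vu_i$ and $f\varphi_v^{-1}$ in place of $u_i$ and $f$.
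\end{lem}

\begin{proof}
First let $g=\mathrm{Id}$ and let all $w_i$ be empty. The case $k=1$ is trivial. Suppose that a set $U$ of $k$ words and a map $f$ work with $\eps/2$. If $\{a,b\}$ is a compatible pair and $\varphi_a^{-1}\varphi_b$ is close enough to the identity, then the $2k$ words of $aU\cup bU$ and the map $f\varphi_a^{-1}$ work with $\eps$. For the general case, apply this with a smaller $\eps$, and replace $u_i$ by $u_iw_i$ and $f$ by $gf$. All these operations, and the addition of a common prefix, preserve compatibility by grafting.
\end{proof}

\subsection{Dimensions below the Hausdorff dimension of the attractor}
Many nearly equal cylinders, each carrying its own subtree, can together approximate a set containing any prescribed subset of $K$. The difficulty is that other cylinders, which cannot be deleted, may cover them. We graft $F_0$ on those other cylinders and look for a place that they miss.

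For each letter $i$ fix $A_i\in\mathscr A$ containing $i$. For a finite or infinite word $w$ put
\[
J(w)=\bigcup_{j}\ \bigcup_{i\in A_{w_j}\setminus\{w_j\}}\varphi_{w_1\dots w_{j-1}i}F_0\subseteq H.
\]
This is the contribution of the side branches when one follows $w$ and grafts $F_0$ everywhere else. For finite words, $J(uw)=J(u)\cup\varphi_uJ(w)$, and $J(w)\cup\varphi_wF\in\supp(E)$ whenever $F\in\supp(E)$. For $\xi\in\Lambda^\N$, the set $F_\xi=J(\xi)\cup\{\gamma(\xi)\}$ belongs to $\supp(E)$ and depends continuously on $\xi$.

\begin{lem}\label{lem:sub}
If $m<\dimh K$, there is a finite set $\Sigma$ of words with a common ratio $\lambda<1$ such that
\begin{enumerate}
\item[(i)] $|\Sigma|\lambda^m>1$;
\item[(ii)] the sets $\varphi_w\hK$, $w\in\Sigma$, are pairwise disjoint;
\item[(iii)] $\varphi_{ww'}\hK\cap J(w)=\emptyset$ for all $w,w'\in\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
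Let $m<s<\dimh K$. For small $\rho$, the set $K$ has at least $\rho^{-s}$ points at mutual distances greater than $6\rho$. For each of them choose a word of $\Pi_\rho$ whose cylinder contains it. At most $C(\log(1/\rho))^{|\Lambda|}$ ratios occur in $\Pi_\rho$. Keeping the most frequent ratio $\lambda_0$, we obtain a set $\Sigma_0$ satisfying (i) and (ii). Put $\theta_0=(|\Sigma_0|\lambda_0^m)^{-1}<1$.

By (ii) and comparison of volumes, a ball of radius $\lambda_0^l$ meets boundedly many of the sets $\varphi_w\hK$, $w\in\Sigma_0^l$. So if $Y$ is a finite union of similar copies of $F_0$, then
\begin{equation}\label{eq:prop}
|\{w\in\Sigma_0^l:\varphi_w\hK\cap Y\ne\emptyset\}|\le C_Y\theta_0^l\,|\Sigma_0|^l .
\end{equation}
Let $b_1,b_2,\dots$ be independent and uniform in $\Sigma_0$. If $\varphi_{b_1\dots b_{n+l}}\hK$ meets $J(b_1\dots b_n)$, then $\varphi_{b_{j+1}\dots b_{n+l}}\hK$ meets $\varphi_{b_j}^{-1}J(b_j)$ for some $j\le n$. By \eqref{eq:prop}, this has probability at most $C\sum_{j\le n}\theta_0^{n+l-j}$. Fix $l$ so that this bound is at most $1/2$ for all $n$.

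For each $n$ there is therefore $a\in\Sigma_0^l$ such that at least half of the words $b\in\Sigma_0^n$ satisfy $\varphi_{ba}\hK\cap J(b)=\emptyset$. There are finitely many choices of $a$. Hence for large $n$, by \eqref{eq:prop}, at most a quarter of the words $b$ fail to satisfy $\varphi_{ab}\hK\cap J(a)=\emptyset$. Let $\Sigma$ consist of the words $ab$ for which $b$ has both properties. Then (ii) is clear, and (iii) holds because $\varphi_{aba}\hK$ misses $J(a)\cup\varphi_aJ(b)=J(ab)$. Finally $|\Sigma|\lambda_0^{(n+l)m}\ge\frac14\theta_0^{-n}\lambda_0^{lm}>1$ for large $n$.
\end{proof}

\begin{lem}\label{lem:isolate}
Suppose that $(\Phi,W)$ is not separated and $m<\dimh K$. Let $\Sigma,\lambda$ be as above, let $B$ be a ball meeting $K$, and let $k\ge1$. There are an admissible tree $S$, numbers $\rho\in(0,1]$ and $j\ge1$, distinct words $u_1,\dots,u_k\in S\cap\Pi_\rho$, and words $w_1,\dots,w_k\in\Sigma^j$ with the following property. The sets $\varphi_{u_iw_i}\hK$ lie in $B$, meet a common ball of radius $\rho\lambda^j$, and are disjoint from
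\[
Y=\bigcup_{v\in S\cap\Pi_\rho}\varphi_vF_0 .
\]
\end{lem}

\begin{proof}
Given $S$ and $\rho$, let $U(x)$ be the set of $u\in S\cap\Pi_\rho$ such that $\varphi_uK$ meets $B_\rho(x)$. Fix $v_0$ with $\varphi_{v_0}K\subseteq B$. Lemma \ref{lem:copies} gives arbitrarily large compatible sets of words beginning with $v_0$ whose maps are nearly equal. Let $S$ contain such a set and let $\rho$ be its least ratio. Each of these words has an extension in $S\cap\Pi_\rho$, and their cylinders lie in a ball of radius $C\rho$. Thus $|U(x)|$ can be made arbitrarily large, for some $x$ within distance $\rho$ of $\varphi_{v_0}K$. Since $|\Pi_\rho|\le C\rho^{-C}$, this forces $\rho\to0$.

As long as some $x'\in B_{10\rho}(x)$ has $|U(x')|>2|U(x)|$, replace $x$ by $x'$. This stops after at most $C\log(1/\rho)$ steps. We obtain $x$ such that $n=|U(x)|$ is as large as we wish, $B_{10\rho}(x)\subseteq B$, and at most $Cn$ of the sets forming $Y$ meet $B_{10\rho}(x)$. Consequently, for every $j\ge0$,
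\begin{equation}\label{eq:cover}
Y\cap B_{10\rho}(x)\text{ is covered by }Cn\lambda^{-jm}\text{ balls of radius }\rho\lambda^j.
\end{equation}
Here and below the constants do not depend on $n$, $j$ or $k$.

Put $q=|\Sigma|$ and $\theta=(q\lambda^m)^{-1}<1$. A \emph{particle} of generation $j$ is a pair $(u,w)\in U(x)\times\Sigma^j$. Its children are the pairs $(u,wb)$ with $b\in\Sigma$, its weight is $q^{-j}/n$, and its \emph{cell} is $\varphi_{uw}\hK\subseteq B_{4\rho}(x)$. A particle is \emph{free} if its cell misses $Y$. No particle of generation $0$ is free, and the children of a free particle are free. A free particle is \emph{new} if its parent is not free.

For fixed $u$, a ball of radius $\rho\lambda^j$ meets at most $C$ cells of generation $j$. By \eqref{eq:cover}, the particles of generation $j$ that are not free have total weight at most $Cn\theta^j$, which tends to $0$ as $j\to\infty$. Hence the new particles of all generations have total weight $1$.

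Suppose that the lemma fails. Then every ball of radius $\rho\lambda^j$ meets the cells of at most $Ck$ free particles of generation $j$. So there are at most $Ck\lambda^{-jd}$ new particles of generation $j$. Their cells lie within distance $3\rho\lambda^{j-1}$ of $Y\cap B_{4\rho}(x)$, so by \eqref{eq:cover} their number is also at most $Ckn\lambda^{-jm}$. Summing the weights gives
\[
1\le Ck\sum_{j\ge1}\min\bigl\{\theta^j,\ (q\lambda^d)^{-j}/n\bigr\}.
\]
By dominated convergence the right side tends to $0$ as $n\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:real}(b)]
By part (a) we may assume $m<\dimh K$. Take a non-empty compact $Z\subseteq K$ of dimension $\alpha$. The set $Z^*=\bigcup_{\xi\in\gamma^{-1}(Z)}F_\xi$ is compact, and $Z\subseteq Z^*\subseteq Z\cup H$. Given a small $\eps>0$, choose $\xi_1,\dots,\xi_k\in\gamma^{-1}(Z)$ such that $\bigcup_iF_{\xi_i}$ is $\eps$-dense in $Z^*$.

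Apply Lemma \ref{lem:isolate} with a number much larger than $k$. The maps $\varphi_{u_1w_1}^{-1}\varphi_{u_iw_i}$ lie in a fixed compact set. By (P), we can keep $k$ indices and relabel them so that all the $w_i$ end with the same block $b\in\Sigma$, and all the maps
\[
g_i=f\varphi_{u_iw_i},\qquad\text{where }f=\varphi_{u_1w_1}^{-1},
\]
are $\eps$-close to the identity. Graft $J(w_i)\cup\varphi_{w_i}F_{\xi_i}$ at $u_i$ for $i\le k$, and graft $F_0$ at the other vertices of $S\cap\Pi_\rho$. Let $F\in\supp(E)$ be the resulting set.

Let $\Omega$ be the open $\frac12$-neighborhood of $K$. Since $\Omega\subseteq g_i\hK$, the set $f^{-1}\Omega$ lies in each of the $k$ cells. It is therefore contained in $B$ and misses $Y$. Write $w_i=w_i'b$. By Lemma \ref{lem:sub}(iii), $\varphi_{w_i}\hK$ misses $J(w_i')$. Thus
\[
\Omega\cap fF=\Omega\cap\bigcup_{i\le k}g_i\bigl(F_{\xi_i}\cup\varphi_b^{-1}J(b)\bigr).
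\]
Let $\eps\to0$ along a sequence for which $b$ is constant and $fF$ converges to a set $X$. Then $X\cap\Omega=(Z^*\cup\varphi_b^{-1}J(b))\cap\Omega$. This set contains $Z$ and has dimension $\max\{\alpha,m\}=\alpha$.
\end{proof}

\subsection{Dimensions above the Hausdorff dimension of the attractor}
Let $\tau_t$ denote translation by $t$. The next lemma is a variant of Garc\'ia's description of $\dima K$ through overlapping directions \cite{Ga}, which builds on \cite{FHOR}. We include a proof because we need the Hausdorff dimension in (2) and the words in (1).

\begin{lem}\label{lem:V}
There is a linear subspace $V\subseteq\R^d$ with the following properties.
\begin{enumerate}
\item For all $t_1,\dots,t_k\in V$ and $\eps>0$ there are words $w_0,\dots,w_k$ such that $\varphi_{w_0}^{-1}\varphi_{w_i}$ is $\eps$-close to $\tau_{t_i}$ for $1\le i\le k$.
\item $\dima K\le\dimh(K+V)$.
\end{enumerate}
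\end{lem}

\begin{proof}
Let $\mathcal Z$ be the closure of $\{\varphi_u^{-1}\varphi_v:u,v\in\Lambda^*\}$ in the group of similarities. It is invariant under inversion and under the maps $g\mapsto\varphi_u^{-1}g\varphi_v$. Put
\[
V=\{t\in\R^d:\ \tau_{L_wt}\in\mathcal Z\text{ for all }w\in\Lambda^*\}.
\]
This set is closed and symmetric, and $L_wV\subseteq V$. The identity $\tau_t\varphi_u^{-1}\varphi_v=\varphi_u^{-1}\tau_{L_ut}\varphi_v$ shows that $\tau_t\mathcal Z\subseteq\mathcal Z$ for $t\in V$. Hence $V$ is a closed subgroup of $\R^d$. If $V_0$ is its largest linear subspace, then $V\cap V_0^\perp$ is discrete and invariant under the contractions $L_i$, so it is trivial. Thus $V$ is a subspace, and each $L_w$ preserves $V$ and $V^\perp$.

We prove (1) by induction on $k$. Given $w_0,\dots,w_{k-1}$, choose words $a,b$ with $\varphi_a^{-1}\varphi_b$ sufficiently close to $\tau_{L_{w_0}t_k}$. Then $aw_0,\dots,aw_{k-1},bw_0$ are as required.

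For (2), consider the closed set $Z_0=\{t\in V^\perp:\tau_t\in\mathcal Z\}$, which is invariant under every $L_w^{-1}$. We claim that $0$ is isolated in $Z_0$. Suppose not, and fix words $w_1,\dots,w_j$ and $\eps>0$. Choose $l\ge1$ with $\|O_{w_i}^l-I\|\le\eps/j$ for all $i$. Let $u_i$ be a concatenation of $w_1^l,\dots,w_j^l$ in which $w_i^l$ comes last. The words $u_i$ have a common ratio $r$, and $\|O_{u_i}-I\|\le\eps$. By expanding a very short non-zero vector of $Z_0$, we find $t'\in Z_0$ such that $t=t'/r$ has $\rmin\le\|t\|\le1$. Since $u_i$ ends with $w_i$, the vector $L_{w_i}L_{u_i}^{-1}t'$ belongs to $Z_0$. It is within $\eps$ of $L_{w_i}t$. Now let the list of words exhaust $\Lambda^*$ and let $\eps\to0$. An accumulation point of the vectors $t$ is a non-zero element of $V\cap V^\perp$. This contradiction proves the claim.

Next we show that every $g\in\mathcal Z$ close enough to the identity satisfies
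\begin{equation}\label{eq:modV}
g(x)-x\in V\qquad\text{for all }x\in K.
\end{equation}
Otherwise there are $g_n\to\mathrm{Id}$ in $\mathcal Z$ and $x_n\in K$ with $\delta_n=\dist(g_nx_n-x_n,V)>0$. Fix $\eps>0$. For large $n$ write $x_n=\varphi_{v_n}y_n$ with $v_n\in\Pi_{\delta_n/\eps}$ and $y_n\in K$. The linear parts of the maps $h_n=\varphi_{v_n}^{-1}g_n\varphi_{v_n}\in\mathcal Z$ tend to $I$, and
\[
h_ny_n-y_n=L_{v_n}^{-1}(g_nx_n-x_n)=p_n+t_n,
\]
where $p_n\in V$, $t_n\in V^\perp$ and $\eps\le\|t_n\|\le\eps/\rmin$. A subsequence of the maps $\tau_{-p_n}h_n\in\mathcal Z$ converges to a translation $\tau_t$ with $t\in Z_0$ and $\eps\le\|t\|\le\eps/\rmin$. As $\eps$ is arbitrary, this contradicts the claim.

Finally, let $Q\cap fK$ be a miniset, where $f$ has ratio $1/\rho$. The maps $f\varphi_v$ with $v\in\Pi_\rho$ and $f\varphi_vK\cap Q\ne\emptyset$ lie in a fixed compact set $G$. By (P) and \eqref{eq:modV}, the miniset is covered by a bounded number of sets $h(K+V)$ with $h\in G$. This property passes to microsets, and (2) follows from \eqref{eq:ends}.
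\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:real}(c)]
Let $D\subseteq V$ be the set of vertices of a unit cube of dimension $\dim V$, with $0\in D$. For an interval $I\subseteq[0,1)$, let $P_I$ be the set of sums $\sum_j2^{-j}e_j$ with $e_j\in D$, where $j$ runs over the positive integers for which the fractional part of $j\sqrt2$ lies in $I$. By equidistribution, the upper box dimension of $P_I$ is at most $d|I|$. For $a<b$ we have $P_{[0,b)}=P_{[0,a)}+P_{[a,b)}$, so the product inequality gives
\[
0\le\dimh(K+P_{[0,b)})-\dimh(K+P_{[0,a)})\le d(b-a).
\]
Thus $\dimh(K+P_{[0,a)})$ moves continuously from $\dimh K$ to $\dimh(K+V)$. By Lemma \ref{lem:V}(2), there is a compact $P\subseteq V$ with $\dimh(K+P)=\alpha$. Choose $x\in K+P$ all of whose neighborhoods in $K+P$ have dimension $\alpha$.

As there are no sure points, the function $y\mapsto\max_{F\in\supp(E)}\dist(y,F)$ is positive. It is continuous and tends to infinity at infinity, so it is bounded below by some $c_0>0$. Put $\Omega=B_{c_0\rmin/2}(x)$.

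Given a small $\eps>0$, choose finitely many $\xi_i\in\Lambda^\N$ and $t_i\in P$ such that the points $\gamma(\xi_i)+t_i$ are $\eps$-dense in $K+P$. Lemmas \ref{lem:V}(1) and \ref{lem:copies} give compatible words $u_i$ and a similarity $f$ with $f\varphi_{u_i}$ $\eps$-close to $\tau_{t_i}$. Prefixing a long initial segment of a coding of a point of $K\cap B$, we may assume $f^{-1}\Omega\subseteq B$.

Take an admissible tree $S$ containing the $u_i$, graft $F_{\xi_i}$ at $u_i$, and put $\rho=\min_ir_{u_i}$. If $v\in S\cap\Pi_\rho$ extends none of the $u_i$, then it is incomparable with all of them, and $f\varphi_v$ has ratio at least $\rmin/2$. Graft at each such $v$ a set at distance at least $c_0$ from $(f\varphi_v)^{-1}x$. The resulting set $F$ satisfies
\[
\Omega\cap fF=\Omega\cap\bigcup_if\varphi_{u_i}F_{\xi_i}.
\]
As $\eps\to0$, every accumulation point $X$ of the sets $fF$ has $X\cap\Omega=(K+P)\cap\Omega$. Hence $\alpha$ is realized in $B$.
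\end{proof}

\section{Galton--Watson fractals}\label{sec:GW}

\subsection{Exposed trees}
Every admissible tree is approximated by descendant trees of $T$, but in $E$ the corresponding pieces may be hidden by other branches. Call $T$ \emph{exposed} if there is a ball $B$ meeting $K$ such that
\[
\varphi_vB\cap\gamma(\partial T\setminus[v])=\emptyset\qquad\text{for infinitely many }v\in T.
\]

\begin{lem}\label{lem:hidden}
If $T$ is not exposed, then $\diml E=\dimh K$.
\end{lem}

\begin{proof}
Clearly $\diml E\le\dimh E\le\dimh K$. Let $s<\dimh K$. Fix $\sigma\le1/3$ such that $K$ has at least $\sigma^{-s}$ points $z_i$ at mutual distances greater than $10\sigma/\rmin$. For all but finitely many $v\in T$, every ball $\varphi_vB_\sigma(z_i)$ meets $E$.

Let $\rho$ be small and let $x\in E$. Choosing $v\in T\cap\Pi_\rho$ with $x\in\varphi_vK$, we find at least $\sigma^{-s}$ points of $E$ within distance $(1+\sigma)\rho$ of $x$, at mutual distances greater than $8\sigma\rho$. So $B_{2\rho}(x)$ contains at least $\sigma^{-s}$ disjoint balls of radius $2\sigma\rho$ centered in $E$. Iterating gives $\diml E\ge s$.
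\end{proof}

Whether one vertex is hidden depends on the subtrees of other vertices, so independence cannot be applied directly to the visible ones. We use a local modification, in the manner of the finite energy arguments of percolation theory.

\begin{prop}\label{prop:exposed}
Almost surely, if $T$ is exposed, there is a ball $B$ meeting $K$ such that every $F\in\supp(E)$ which meets $B$ agrees on $B$ with a tangent of $E$. Every number realized in this ball belongs to $\Delta(E)$.
\end{prop}

\begin{proof}
Fix a ball $B$ meeting $K$, with rational center and radius, and a rational $\eta\in(0,1)$. Let $\mathcal E_v$ be the event that $v\in T$ and that every $u\in T\cap\Pi_{\eta r_v}$ with $\varphi_uK\cap\varphi_vB\ne\emptyset$ extends $v$. This event does not involve the variables $W_u$ with $u\ge v$. When it occurs, no ray of $\partial T\setminus[v]$ codes a point of $\varphi_vB$, and so
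\begin{equation}\label{eq:visible}
B\cap\varphi_v^{-1}E=B\cap\Gamma(T^v).
\end{equation}
If $T$ is exposed, as witnessed by a ball $B'$, choose $B$ and $\eta$ so that $B'$ contains the closed $\eta$-neighborhood of $B$. Since $T$ has no leaves, infinitely many $\mathcal E_v$ then occur.

Fix an admissible tree $S$ with a point $z\in\Gamma(S)\cap B$, and choose $\eps>0$ with $B_{2\eps}(z)\subseteq B$. Let $k$ be so large that every admissible tree agreeing with $S$ up to level $k$ codes a set meeting $B_\eps(z)$. Let $\mathcal P_v$ be the event that the tree generated by $(W_{vu})_{u\in\Lambda^*}$ agrees with $S$ up to level $k$. Its probability $p>0$ does not depend on $v$. Put $\mathcal G_v=\mathcal E_v\cap\mathcal P_v$. With $\eta'=\min\{\eta,\rmin^k\}$, the event $\mathcal G_v$ is determined by the finitely many $W_u$ for which
\begin{equation}\label{eq:local}
r_u\ge\eta'r_v\quad\text{and}\quad\varphi_uK\cap\varphi_v(K\cup B)\ne\emptyset.
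\end{equation}

We claim that, almost surely, if infinitely many $\mathcal E_v$ occur then infinitely many $\mathcal G_v$ occur. Fix $n$, and let $\mathcal N\subseteq\mathscr A^{\Lambda^*}$ be the compact event that no $\mathcal G_v$ with $|v|\ge n$ occurs. Let $\mathcal N_v\supseteq\mathcal N$ be the compact set of configurations that can be moved into $\mathcal N$ by changing only variables $W_u$ with $u\ge v$. For a given configuration, let $I$ be the set of $v$ with $|v|\ge n$ for which $\mathcal N_v\cap\mathcal G_v$ occurs. We show that $|I|\le C$.

If $v,w\in I$, then some change of the variables $W_u$, $u\ge v$, destroys $\mathcal G_w$. By \eqref{eq:local}, $r_v\ge\eta'r_w$ and $\varphi_vK$ meets $\varphi_w(K\cup B)$. The same holds with $v$ and $w$ exchanged. So all members of $I$ have ratios comparable to a single number $r$, and their cylinders lie in one ball of radius $Cr$. In particular, chains in $I$ have bounded length. For $v\in I$ pick $y_v\in\varphi_v(\Gamma(T^v)\cap B_\eps(z))$. If $v,w\in I$ are incomparable, then $\mathcal E_v$ gives $y_w\notin\varphi_vB$, and so $\|y_v-y_w\|\ge\eps r_v$. Hence antichains in $I$ also have bounded size, and $|I|\le C$.

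Since $\mathcal P_v$ is independent of $\mathcal N_v\cap\mathcal E_v$,
\[
p\sum_{|v|\ge n}\Prob[\mathcal N\cap\mathcal E_v]\le\sum_{|v|\ge n}\Prob[\mathcal N_v\cap\mathcal G_v]=\mathbb E|I|\le C.
\]
By the Borel--Cantelli lemma, almost surely on $\mathcal N$ only finitely many $\mathcal E_v$ occur. As $n$ is arbitrary, the claim follows.

Apply the claim simultaneously to all $B$, $\eta$ and $k$, and to all $S$ in a countable dense set of admissible trees. Almost surely, if $T$ is exposed, we obtain a ball $B$ with the following property. Every $F\in\supp(E)$ meeting $B$ is a limit of sets $\Gamma(T^{v_j})$, where $|v_j|\to\infty$ and each $v_j$ satisfies \eqref{eq:visible}. An accumulation point of the sets $\varphi_{v_j}^{-1}E$ is a tangent which agrees with $F$ on $B$.

Finally, let $F_n,f_n,\Omega,X$ be as in Definition \ref{def:real}. For large $n$ the set $F_n$ meets $B$, so it agrees on $B$ with a tangent $X_n$. An accumulation point of the sets $f_nX_n$ is a tangent which agrees with $X$ on $\Omega$. Now apply Lemma \ref{lem:window}.
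\end{proof}

\subsection{Microsets and dimensions}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:min}, \ref{prop:real}(a) and \ref{prop:exposed}, almost surely
\begin{equation}\label{eq:exp}
T\text{ is exposed}\ \Longrightarrow\ \diml E=m\ \text{ and }\ [m,M]\subseteq\Delta(E).
\end{equation}

(1) Let $S$ be admissible. By separation and (P), a ball of radius $\rho$ meets $\varphi_vK$ for at most $C$ words $v\in S\cap\Pi_\rho$. Hence $N_\rho(\Gamma(S))$ is comparable to $|S\cap\Pi_\rho|$. For $A\in\mathscr A$ define $s_A$ by $\sum_{i\in A}r_i^{s_A}=1$, and let $s_-$ and $s_+$ be the least and the greatest of these numbers. As in \cite[Section 4.4]{Da}, induction on the tree gives
\[
\sum_{v\in S\cap\Pi_\rho}r_v^{s_+}\le1\le\sum_{v\in S\cap\Pi_\rho}r_v^{s_-}.
\]
So $c\rho^{-s_-}\le N_\rho(F)\le C\rho^{-s_+}$ for all $F\in\supp(E)$. The lower bound, applied to $F_0$, gives $m\ge s_-$. The upper bound, applied to the boundedly many pieces meeting a ball, gives $\dima F\le s_+$. The same count for the tree $A^*$ shows that $K_A\in\supp(E)$ has box dimension $s_A$. Box and Hausdorff dimensions agree for self-similar sets \cite{Fa}. We conclude that $m=s_-=m_W$, $M=s_+=M_W$ and $\Delta(E)\subseteq[m,M]$.

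If $m=M$ we are done. Otherwise $\mathbb E\sum_{i\in W}r_i^s<1$ for some $s<M$. Then $\sum_{v\in T}r_v^s$ is almost surely finite, so $\dimh E\le s<\dimh K$. By Lemma \ref{lem:hidden}, $T$ is almost surely exposed, and \eqref{eq:exp} completes the proof.

(2) If $T$ is not exposed, then $\diml E=\dimh K$ by Lemma \ref{lem:hidden}, and this number lies in $\Delta(E)$ by \eqref{eq:ends}. If $T$ is exposed, then almost surely $\diml E=m$, and $[m,\dimh K]\subseteq\Delta(E)$ by Propositions \ref{prop:real}(b) and \ref{prop:exposed}.

In view of \eqref{eq:ends} and the inclusion $E\subseteq K$, it remains to show that $\dima E\ge\dima K$. Choose finitely many rays $\xi_i$ coding an $\eps$-dense subset of $K$. Lemma \ref{lem:copies} gives compatible words $u_i$ and a map $f$ with every $f\varphi_{u_i}$ $\eps$-close to the identity. Grafting $F_{\xi_i}$ at $u_i$, we obtain $F\in\supp(E)$ such that every point of $K$ is within $2\eps$ of $fF$. Almost surely every member of $\supp(E)$ is a limit of sets $\Gamma(T^{v})\subseteq\varphi_{v}^{-1}E$ with $|v|\to\infty$, and hence lies in a tangent of $E$. Letting $\eps\to0$, we find a tangent containing $K$, and Lemma \ref{lem:window} applies.

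(3) On the given event, $T$ is exposed by Lemma \ref{lem:hidden}. Combine (2) with Propositions \ref{prop:real}(c) and \ref{prop:exposed}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:interval}]
Case (1) is immediate from Theorem \ref{thm:main}. In case (2), the preceding proof shows that it suffices to check that $T$ is almost surely exposed. Choose a linear functional $\ell$ whose maximum over the fixed points is attained only at one of them, say the fixed point $z$ of $\varphi_a$. As $K$ lies in the convex hull of the fixed points, there is a ball $B$ around $z$ on which $\ell$ exceeds $\max_{\varphi_iK}\ell$ for all $i\ne a$.

Since $z$ is not sure, $\Prob[a\in W]<1$. So almost surely no ray of $T$ ends with $aaa\dots$. Take a ray of $T$ coding a point where $\ell$ is maximal on $E$. Infinitely many of its prefixes $v$ are followed by a letter other than $a$, and for each of them $\varphi_vB\cap E=\emptyset$.
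\end{proof}

\section{Some examples}\label{sec:ex}

\subsection{A gap in the set of dimensions}
Let $p\ge9$ be a large odd integer and put $D=\{0,\dots,p-1\}$. Let $\Phi$ consist of the maps
\[
f_e(x,y)=\Bigl(\frac{2x+e}{p},\frac{2y}{p}\Bigr),\ e\in D,\qquad
g_j(x,y)=\Bigl(\frac{x+j}{4},\frac{y+3}{4}\Bigr),\ j=0,1,2,
\]
regarded as homotheties of $\R^d\supseteq\R^2$. With equal probabilities, $W$ consists of all the maps, or of all the maps except $g_1$ and $g_2$. Let $K_0$ be the attractor of the smaller family. Every set in $\supp(E)$ lies between $K_0$ and $K$, so $m=\dimh K_0$. The projection of both $K_0$ and $K$ to the vertical axis is the Cantor set $\mathcal C$ generated by $y\mapsto2y/p$ and $y\mapsto(y+3)/4$. Its dimension $\kappa$ satisfies $(2/p)^\kappa+4^{-\kappa}=1$.

\begin{lem}\label{lem:numbers}
If $p$ is large, then $\dimh K_0<\dimh K<1+\kappa$.
\end{lem}

\begin{proof}
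As $p\to\infty$ we have $\kappa\to0$, and hence $(2/p)^\kappa\to0$. Thus
\[
\sum_{i\in\Lambda}r_i^{1+\kappa}=2(2/p)^\kappa+\tfrac34\,4^{-\kappa}\longrightarrow\tfrac34,
\]
which gives the second inequality. Define $s$ by $p^{1-s}=1/3$, so that $s\to1$. For the smaller family, $\sum r_i^s=2^s/3+4^{-s}\to11/12$, so $\dimh K_0<s$. On the other hand, the three maps $g_j$ and the $2p$ maps
\[
f_eg_j(x,y)=\Bigl(\frac{x+2e+j}{2p},\frac{y+3}{2p}\Bigr),\qquad e\in D,\ j=0,1,
\]
together satisfy the OSC with the open unit square. For them the corresponding sum is $3\cdot4^{-s}+2^{1-s}/3\to13/12$, so $\dimh K>s$.
\end{proof}

Fix any admissible tree $S$. The \emph{type} of a word is the sequence $\omega\in\{f,g\}^*$ obtained by forgetting the subscripts. A word $v$ of type $\omega$ satisfies
\[
\varphi_v(x,y)=\bigl(r_\omega(x+t_v),\ r_\omega y+y_\omega\bigr),
\]
where $r_\omega$ and $y_\omega$ depend only on $\omega$. Let $R_\omega$ be the set of numbers $t_v$ with $v\in S$ of type $\omega$. Writing $\Theta(R)=\frac12(pR+D)$, we have
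\[
R_\emptyset=\{0\},\qquad R_{\omega f}=\Theta(R_\omega),\qquad 4R_\omega\subseteq R_{\omega g}\subseteq4R_\omega+\{0,1,2\}.
\]
The point of the construction is that two elements of $R_\omega$ can be very close only where $R_\omega$ contains a fine arithmetic progression. Put $\N_0=\{0,1,2,\dots\}$. Call a subset of $\R$ a \emph{model} if it is isometric to one of the following:
\begin{enumerate}
\item[(A)] a subset of $\Z$, possibly empty;
\item[(B)] the set $\frac12\N_0$;
\item[(C$_k$)] a set between $2^{-k}\Z$ and $2^{-k-1}\Z$, where $k\in\N_0$.
\end{enumerate}

\begin{lem}\label{lem:models}
On every interval of length $2$, each $R_\omega$ agrees with a model. Consequently, every limit of translates of sets $R_{\omega_n}$ is either discrete or equal to $\R$.
\end{lem}

\begin{proof}
We use induction on $|\omega|$. Let $I$ be an interval of length $2$. The points of $R_\omega$ that can contribute to $R_{\omega f}\cap I$ lie in an interval of length $(p+3)/p\le2$. Those that can contribute to $R_{\omega g}\cap I$ lie in an interval of length $1$. In either case we may replace $R_\omega$ by a model $R$.

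Any set between $4R$ and $4R+\Z$ is a model. It is of kind (C$_{k-2}$) if $R$ is of kind (C$_k$) with $k\ge2$, and of kind (A) otherwise. This settles $R_{\omega g}$.

Since $D$ is symmetric about its midpoint, $\Theta$ maps isometric sets to isometric sets. So for $R_{\omega f}$ it suffices to treat the sets listed above.

(A) The set $pR+D$ is a union of blocks $\{pn,\dots,pn+p-1\}$. Hence on $I$ the set $\Theta(R)$ agrees with $\emptyset$, with $\frac12\Z$, or with a model of kind (B).

(B) We have $\frac12\N_0=\Theta(\N_0)\subseteq\Theta(\frac12\N_0)\subseteq\frac14\N_0$. So on $[0,\infty)$ the set $\Theta(R)$ agrees with a model of kind (C$_1$). On $(-\infty,p/4)$ it agrees with $\frac12\N_0$. As $p\ge9$, the interval $I$ lies in one of these half-lines.

(C$_k$) Since $p$ is odd, $2^lD$ is a complete system of residues modulo $p$. Thus $\Theta(2^{-l}\Z)=2^{-l-1}\Z$ for all $l\ge0$, and $\Theta(R)$ is of kind (C$_{k+1}$).

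For the last assertion, fix an open interval of length $2$. If the number of points of the translates in this interval is bounded along a subsequence, the limit is finite there. Otherwise the models are of kind (C$_k$) with $k\to\infty$, and the limit contains the interval. The same alternative must hold on overlapping intervals, and hence on all of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Put $F=\Gamma(S)$ and identify $\R$ with the horizontal axis. The cylinders of $S$ of type $\omega$ make up the part of $F$ whose second coordinate lies in $r_\omega\mathcal C+y_\omega$. We call this part the \emph{row} $\omega$. Its distance from the rest of $F$ is at least $r_\omega/2$.

Let $A=\lim Q\cap\psi_nF$ be a microset meeting $Q^\circ$, where $\psi_n$ has ratio $\lambda_n\ge1$. Take a ray of $S$ coding a point of $\psi_n^{-1}Q$. Let $v_n$ be its longest prefix with $\lambda_nr_{v_n}\ge3\sqrt d$, or the empty word if there is none, and let $\omega_n$ be the type of $v_n$. Then $F\cap\psi_n^{-1}Q$ lies in the row $\omega_n$, and the maps $h_n=\psi_n\varphi_{v_n}$ lie in a compact set. With $R_n=R_{\omega_n}-t_{v_n}\ni0$, we have
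\[
Q\cap h_n(K_0+R_n)\subseteq Q\cap\psi_nF\subseteq h_n(K+R_n).
\]
Along a subsequence $h_n\to h$ and $R_n\to R$, so that
\[
Q^\circ\cap h(K_0+R)\subseteq A\subseteq h(K+R).
\]
If $R$ is discrete, then $\dimh A\le\dimh K$. Otherwise $R=\R$ by Lemma \ref{lem:models}, and $K_0+R=K+R=\R\times\mathcal C$. Since $A$ meets $Q^\circ$, in this case $\dimh A=1+\kappa$.

The map $(t,e)\mapsto pt+e$ is injective on $\Z[1/2]\times D$. So $R_{f^n}$ has $p^n$ points, and they lie in an interval of length at most $2(p/2)^n$. By Lemma \ref{lem:models}, suitable translates of these sets converge to $\R$ along a subsequence. Thus a tangent of $F$ contains $\R\times\mathcal C$. Using Lemmas \ref{lem:window} and \ref{lem:numbers}, we conclude that every $F\in\supp(E)$ satisfies
\begin{equation}\label{eq:gap}
\dima F=1+\kappa,\qquad\Delta(F)\subseteq[0,\dimh K]\cup\{1+\kappa\}.
\end{equation}
This applies to $F=K$. Also $\diml K=\dimh K$, by Proposition \ref{prop:min} with $W=\Lambda$. Therefore $\Delta(K)=\{\dimh K,\dima K\}$.

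Since $\dima E=1+\kappa>M$, the pair $(\Phi,W)$ is not separated. The tree $T$ is always exposed, as witnessed by the words $v=g_0^n$ and the ball of radius $1/2$ around $(0,1)$. Indeed, $\varphi_v^{-1}$ maps every other cylinder of level $n$ into $\{x\ge1\}\cup\{y<0\}$. By \eqref{eq:exp} and Theorem \ref{thm:main}(2), almost surely $\diml E=m$ and $[m,\dimh K]\subseteq\Delta(E)$. Together with \eqref{eq:gap} and Lemma \ref{lem:numbers}, this proves the theorem.
\end{proof}

\subsection{The endpoints}
Both systems on the line below satisfy the weak separation condition.

\begin{example}\label{ex:first}
Let $\varphi_i(x)=(x+i)/3$ for $i\in\{0,1,3,4\}$, so that $K=[0,2]$. Let $W$ be $\{0,1\}$ or $\{3,4\}$ with equal probabilities. All admissible trees are binary, so $m_W=M_W=M=\log2/\log3$.

Give the children $\{3,4\}$ to every vertex ending in $0$ or $3$, and the children $\{0,1\}$ to all other vertices. On level $n$ this tree has only two distinct maps, of the form $(x+t)/3^n$ and $(x+t+1)/3^n$. It codes a single point, so $m=0<m_W$.

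The words $03$ and $10$ are compatible and $\varphi_{03}=\varphi_{10}$, so the pair is not separated. There are no sure points, because $K_{\{0,1\}}$ and $K_{\{3,4\}}$ are disjoint. By Theorem \ref{thm:main} and Corollary \ref{cor:interval}, almost surely $\Delta(E)=[0,1]$.

In particular $\dima E>M$, so the formula of \cite[Theorem 1.7(1)]{Da} requires more than weak separation. The reason is that many vertices with the same map may carry different descendant trees. This does not affect Theorem \ref{thm:Dayan}.
\end{example}

\begin{example}\label{ex:second}
Let $\Phi$ contain $16$ copies of each of the maps $(x+i)/3$, $i=0,1,2$. With probability $1/4$ let $W=\Lambda$. Otherwise let $W$ consist of one fixed copy of $x/3$ and one of $(x+2)/3$. Then $K=[0,1]$ and $m=\log2/\log3$.

The vertices all of whose proper prefixes have two children form a branching process of mean $3/2$. When it survives, $T$ is exposed, with $B=(0,1)$. So $\diml E=m$ with positive probability.

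If $z$ vertices code a given triadic interval, then by Hoeffding's inequality each of its thirds is coded by at least $2z$ vertices, except with probability at most $e^{-z/32}$. Choose $n_0$ with $\sum_{n\ge n_0}3^ne^{-2^n/32}<1$, and condition on the first $n_0$ levels of $T$ being full. We see that $E=[0,1]$, and hence $\diml E=1$, also with positive probability.

The same estimate applies if each map of Theorem \ref{thm:gap} is repeated $16$ times and the letters are kept independently with probability $1/2$. Then there are no sure points, but with positive probability $E=K$, and $\Delta(E)$ is not an interval. Thus the restriction to $\{\diml E<\dimh K\}$ in Theorem \ref{thm:main}(3) is needed. Theorem \ref{thm:gap} shows that the absence of sure points is needed as well.
\end{example}

\end{document}
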